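# Answer-Set Programming with Weight Constraints: Tight Bounds for Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pichler, Rümmele, Szeider and Woltran showed that consistency of programs with cardinality constraints is W[1]-hard for treewidth. They also stated an algorithm with running time $O(2^{6w}w!\,k^{4w}\|\Pi\|)$, where $w$ is the treewidth and $k$ is the largest bound in a constraint. We determine the correct dependence on both parameters. Up to lower-order factors it is $(wk)^{2w}$, even for binary weights. It drops to $(wk^2)^w$ if no constraint occurs both as a head and in a body, a restriction that the earlier algorithm implicitly needs. Under the treewidth version of the Strong Exponential Time Hypothesis these exponents are optimal, whether $k$ is constant, grows with $w$, or grows while $w$ is fixed. Without any hypothesis, our dynamic programming tables have optimal size up to a factor $2^{O(w)}$.

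## 1 Introduction

Cardinality and weight constraints [15] let an answer-set program say directly that enough items are chosen or that a budget is respected. Deciding whether such a program has an answer set, the *consistency problem*, is NP-complete. It is natural to ask how much easier the problem becomes on tree-like programs.

Pichler, Rümmele, Szeider and Woltran [17] studied this question for programs with weight constraints (PWCs) and with cardinality constraints (PCCs). Their parameters are the treewidth $w$ of the incidence graph and the largest bound $k$ in a constraint. They proved that the problem is NP-complete for PWCs of treewidth 1 and W[1]-hard for PCCs parameterized by $w$. Their main algorithmic result [17, Theorem 16] is the time bound $O(2^{6w}w!\,k^{4w}\|\Pi\|)$ for PCCs. Our goal is to replace these statements by matching upper and lower bounds.

Two syntactic features decide the answer. The first is whether a constraint may be both a head and a member of a body. The second is whether a body constraint may have both a lower and an upper bound. The optimal dependence on $w$ and $k$ is $N(w,k)=(w^\alpha k^\beta)^w$:

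| | one bound per body constraint ($\beta=1$) | unrestricted ($\beta=2$) |
|---|---|---|
| heads and bodies share no constraint ($\alpha=1$) | $(wk)^w$ | $(wk^2)^w$ |
| unrestricted ($\alpha=2$) | $(w^2k)^w$ | $(wk)^{2w}$ |

**Main results of the paper.**

- Given a tree decomposition of width $w$, we decide consistency of a PWC in time $2^{O(w)}N(w,k)\,k^\beta(\log 2k)^{O(1)}\|\Pi\|$ (Theorem 6). The exponent of $k$ thus drops from $4w$ to $2w+2$.

- Assume tw-SETH, the hypothesis that the $2^t$ algorithm for 3-SAT on formulas of treewidth $t$ has the optimal base. Then time $N(w,k)^{1-\varepsilon}\|\Pi\|^{O(1)}$ is impossible, already for PCCs, in each of the four cases and for every regular growth of $k$ as a function of $w$. For fixed $w$, the optimal exponent is $\beta w\pm O(1)$ (Theorem 11).

- On path decompositions, the optimality of our exponent is *equivalent* to the pathwidth version of the hypothesis (Corollary 13).

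- Unconditionally, dynamic programming across a separator of size $m$ needs $2^{-O(m)}N(m,k)$ states, and we use $2^{O(m)}N(m,k)$ (Theorem 10).

- The algorithm of [17] is incomplete when $\alpha=2$ (Example 4). Our lower bounds show that no repair can keep its data structure. Under tw-SETH, no repair can keep its running time for small $k$ either: the factor $w!$ has to be squared.

**Structure of the paper.** Section 2 fixes notation. Section 3 presents the algorithm, and Section 4 derives consequences, including a translation to satisfiability. Section 5 bounds the size of the tables from below, and Section 6 proves the lower bound on the running time. Sections 7 and 8 discuss earlier work and open questions.

## 2 Background

**Weight constraint programs.** We use the model of [15, 17]. A PWC $\Pi=(A,\mathcal C,\mathcal R)$ consists of atoms, constraints and rules. A constraint $c$ has a set of literals with positive integer weights, and bounds $0\le l(c)\le u(c)\le\infty$, where $\infty$ denotes a missing upper bound. A rule $r$ has a head $H(r)\in\mathcal C$ and a body $B(r)\subseteq\mathcal C$. It is a *fact* if its body is empty. Numbers are written in binary, and $\|\Pi\|$ is the encoding length. In a PCC all weights are 1.

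Let $p_c(a)$ and $q_c(a)$ be the total weights of $a$ and of $\neg a$ in $c$. For $J\subseteq M\subseteq A$ put
$$W(c,J,M)=\sum_{a\in J}p_c(a)+\sum_{a\notin M}q_c(a),\qquad W(c,M)=W(c,M,M).$$
The set $M$ satisfies $c$ if $l(c)\le W(c,M)\le u(c)$. It is a *model* of $\Pi$ if it satisfies the head of every rule whose body it satisfies.

**Stable model semantics.** Consider a rule $r$ with $W(c,M)\le u(c)$ for all $c\in B(r)$, and an atom $a\in M$ with $p_{H(r)}(a)>0$. For each such pair the reduct contains the implication "if $W(c,J,M)\ge l(c)$ for all $c\in B(r)$, then $a\in J$". A model $M$ is an *answer set* if no $J\subsetneq M$ satisfies all these implications.

The premises are monotone in $J$, so the least such $J$ is obtained by applying the implications one at a time. This gives the following known characterization, attributed to Liu in [17, Proposition 5].

**Proposition 1.** *A model $M$ is an answer set if and only if it has a* derivation*, that is, a linear order on $M$ in which every $a\in M$ is* supported *by a rule $r$: we have $p_{H(r)}(a)>0$, and all $c\in B(r)$ satisfy $W(c,M)\le u(c)$ and $W(c,\{b\in M:b<a\},M)\ge l(c)$.*

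**Treewidth, constraint-width and type.** The incidence graph joins each constraint to its atoms and to the rules in which it occurs. An instance comes with a tree decomposition $(\mathcal T,\chi)$ of this graph of width at most $w\ge1$, and with a number $k\ge1$ that is at least the *constraint-width*, the largest finite bound. We assume the decomposition is nice, has $O(w\|\Pi\|)$ nodes, and has empty bags at the root and the leaves. For fixed $w$ it can be computed in linear time [4].

Let $\alpha,\beta\in\{1,2\}$. A program has *type* $(\alpha,\beta)$ if the following hold:

- if $\alpha=1$, no constraint is both a head and a member of a body;
- if $\beta=1$, every body constraint has $l(c)=0$ or $u(c)=\infty$.

Every program has type $(2,2)$. From now on we fix a type and write $N(w,k)=(w^\alpha k^\beta)^w$. Logarithms are binary.

**Shorthands.** We write $[\ell_1\vee\dots\vee\ell_s]$ for the constraint with these literals, unit weights, lower bound 1 and no upper bound. Inside a rule, a literal $\ell$ stands for $[\ell]$, and $\bot$ stands for the empty disjunction. To *require* $a$ is to add the rule $\bot\leftarrow\neg a$. Literals of weight 0 are omitted.

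Every occurrence of a shorthand denotes a new constraint, and differently named constraints are distinct. Two constraints that happen to be equal can be separated by adding to one a literal $\neg f$, where $f$ is a new atom with the fact $f\leftarrow$. This only attaches a path of three vertices, and we do not mention it again.

## 3 Dynamic Programming Algorithm

Like [17], we guess the order of a derivation bag by bag. A constraint, however, can take part in a derivation at two moments: when it becomes available to bodies, and when it fires as a head.

**Definition 2.** The *events* of $\Pi$ are its atoms, its rules, a symbol $c^{\mathsf b}$ for each constraint that occurs in a body, and a symbol $c^{\mathsf h}$ for each constraint that is a head. A *schedule for $M$* is a linearly ordered set of *active* events, whose active atoms are exactly those of $M$, such that:

- (S1) every active atom $a$ is preceded by an active $c^{\mathsf h}$ with $p_c(a)>0$;
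- (S2) every active $c^{\mathsf h}$ is preceded by an active rule with head $c$;
- (S3) every active rule $r$ is preceded by $c^{\mathsf b}$, which is active, for all $c\in B(r)$;
- (S4) if $c^{\mathsf b}$ is active, then $M$ satisfies $c$, and $W_<(c):=W(c,\{a\in M:a<c^{\mathsf b}\},M)\ge l(c)$.

Each vertex of the incidence graph owns at most $\alpha$ events.

**Proposition 3.** *A model $M$ is an answer set if and only if there is a schedule for $M$.*

*Proof.* Let $a_1<\dots<a_s$ be a derivation with supporting rules $r_1,\dots,r_s$. For $i=1,\dots,s$ list the events $c^{\mathsf b}$ with $c\in B(r_i)$, then $r_i$, then $H(r_i)^{\mathsf h}$, then $a_i$. Keep only the first occurrence of each event. Conditions (S1)–(S3) are immediate. If $c^{\mathsf b}$ first occurs in round $i$, it is preceded by $a_1,\dots,a_{i-1}$, which gives (S4).

Conversely, restrict a schedule to the atoms. For $a\in M$, conditions (S1) and (S2) give a rule $r<a$ whose head contains $a$ positively. By (S3) and (S4), this rule supports $a$. ∎

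**Example 4.** Let $c_1$ and $c_2$ have the single literals $p$ and $q$, respectively, with weight 1 and both bounds 1. The program with rules $c_1\leftarrow$ and $c_2\leftarrow c_1$ has the answer set $\{p,q\}$. Every schedule has $c_1^{\mathsf h}<p<c_1^{\mathsf b}$.

The partial solutions of [17, Definition 6] give $c_1$ only one position. At the root, their condition 5 forces $c_1<p$. Their conditions 5, 6 and 8–10, applied to $q$, force $p<c_1$. So the algorithm of [17] rejects this consistent program.

We next express Proposition 3 by local tests. The *label* of a vertex says which of its events are active and, for a constraint, whether it is claimed to be true. Given labels and an order on the active events, each vertex has *tallies* and a *test*.

- An atom $a$ counts the active $c^{\mathsf h}<a$ with $p_c(a)>0$. If $a$ is active, the count must be positive.
- A rule counts its body constraints claimed false, plus one if its head is claimed true. This count must be positive. An active rule also counts the body constraints violating (S3), and that count must be zero.
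- A constraint with $c^{\mathsf h}$ active counts the active rules with head $c$ before $c^{\mathsf h}$. This count must be positive.
- A constraint also has the tallies $W(c,M)$ and $W_<(c)$. It must be claimed true exactly if $l(c)\le W(c,M)\le u(c)$. If $c^{\mathsf b}$ is active, it must be claimed true and have $W_<(c)\ge l(c)$.

By Proposition 3, $\Pi$ is consistent if and only if some labels and order pass all tests.

We call the tallies in the first three items *flags* and cap them at 1. The other two are *counters*, capped at $k+1$. Capping does not affect the tests. The counter $W_<(c)$ is needed only if $c^{\mathsf b}$ is active and $l(c)>0$. If in that case $u(c)=\infty$, we can drop $W(c,M)$, because $W(c,M)\ge W_<(c)$. Hence each vertex keeps at most $\beta$ counters.

Every tally of $v$ is a sum of nonnegative contributions of the edges at $v$. The contribution of an edge depends only on the labels of its two ends and on the order of their active events.

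For a node $n$, let $V_n$ be the union of the bags in its subtree. A *partial solution* for $n$ consists of labels on $V_n$ and an order on their active events, such that all vertices of $V_n\setminus\chi(n)$ pass their tests. Its *bag assignment* has two parts:

- the *frame*, which consists of the labels and the order restricted to $\chi(n)$;
- the capped tallies of the vertices in $\chi(n)$, summed only over neighbours in $V_n\setminus\chi(n)$.

The *table* of $n$ is the set of bag assignments of its partial solutions. So $\Pi$ is consistent exactly if the table of the root is nonempty.

**Lemma 5.** *The table of a leaf contains only the empty assignment. The other tables are obtained as follows.*

1. *To introduce $v$, choose its label and the positions of its active events in all possible ways, and set its tallies to zero.*
2. *To remove $v$, add the contributions of the edges from $v$ to the rest of the bag to the tallies at both ends. Keep the assignment if $v$ passes its test, and delete $v$ from it.*
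3. *At a branch node, combine any two assignments of the children that have the same frame, by adding and capping their tallies.*

*Proof.* Restricting a partial solution to the children shows that every entry of the table is produced. We check that only entries of the table are produced.

An introduced vertex has no neighbour among the removed ones, and every insertion into the order of the bag extends to the whole order. At a removal node, the updated tallies of $v$ account for each edge at $v$ exactly once.

At a branch node with children $n',n''$, we have $V_{n'}\cap V_{n''}=\chi(n)$, and no edge joins $V_{n'}\setminus\chi(n)$ to $V_{n''}\setminus\chi(n)$. Two linear orders that agree on their common elements have a common linear extension. In such an extension all earlier tests remain passed, and the tallies of the bag vertices add up. ∎

**Theorem 6.** *Consistency of PWCs of type $(\alpha,\beta)$ can be decided in time*
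$$2^{O(w)}\,N(w,k)\,k^{\beta}\,(\log 2k)^{O(1)}\,\|\Pi\|.$$

*Proof.* A bag of size $m$ has $2^{O(m)}(\alpha m)!$ frames, and each frame has $2^{O(m)}(k+2)^{\beta m}$ tally vectors. This gives $2^{O(m)}N(m,k)$ assignments. Here $m\le w+1$, and $N(w+1,k)=2^{O(w)}k^\beta N(w,k)$. Introduction and removal take time $(w\log 2k)^{O(1)}$ per assignment.

At a branch node, fix a frame. Read a tally vector as an integer, using radix 3 for flags and radix $2k+3$ for counters. Adding two such integers causes no carries. Each child's set of vectors becomes a polynomial with coefficients 0 and 1 and degree less than $P=2^{O(w)}k^{\beta(w+1)}$. The monomials of the product are exactly the required sums. The product can be computed in time $P(\log P)^{O(1)}$ by fast integer multiplication [19]. Summing over frames and nodes proves the bound. ∎

## 4 Extensions

**PCCs and reasoning.** In a PCC, a finite bound above the number $s$ of literals of its constraint can be lowered to $s+1$. So we may assume $k=O(\|\Pi\|)$. Credulous and skeptical reasoning about an atom $a$ reduce to consistency by adding $\bot\leftarrow\neg a$ or $\bot\leftarrow a$, which only attaches a tree to $a$.

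**Corollary 7.** *The bound of Theorem 6 also holds for credulous and skeptical reasoning. For PCCs of fixed treewidth $w$, all three problems can be solved in time $\|\Pi\|^{\beta(w+1)+1+o(1)}$.*

**Removing weights.** The next lemma transfers lower bounds to PCCs. It is a variant of the construction in [17, Theorem 17].

**Lemma 8.** *A PWC $\Pi$ can be turned, in time polynomial in $k\|\Pi\|$, into a PCC of size $k\|\Pi\|^{O(1)}$ that is consistent exactly if $\Pi$ is. The type and $k$ are preserved, the width grows by $O(1)$, and path decompositions remain paths.*

*Proof.* Merge repeated literals and cap all weights at $k+1$. For a literal on $a$ of weight $j$ in $c$, keep it with weight 1, and add $j-1$ literals of the same sign on new *copies* $a'$ of $a$. For each copy add the rules $a'\leftarrow a$ and $\bot\leftarrow a',\neg a$. In every model the copies agree with their original, so the models of the two programs correspond.

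A derivation for $\Pi$ extends to the new program by inserting the copies directly after their original. Conversely, take a derivation for the new program. For each true atom $a$, consider the earliest among $a$ and its copies. It must be supported by an old rule whose head contains $a$ positively. Move $a$ to that position and delete the copies. The weights available to the supporting rules do not decrease, so this is a derivation for $\Pi$.

Each copy with its two rules is a gadget of constant size attached to $a$ and $c$. It fits into a duplicate of a bag containing both. ∎

**Translation to satisfiability.** Any improvement for satisfiability on decompositions carries over to our problem. Decompositions of formulas refer to the primal graph.

**Theorem 9.** *Let $\delta>0$.*

*(a) Suppose 3-SAT can be solved in time $2^{\delta t}|\varphi|^{O(1)}$, given a path decomposition of width $t$. Then consistency of PWCs with a given path decomposition can be decided in time $2^{O(w)}k^{O(1)}N(w,k)^\delta\|\Pi\|^{O(1)}$.*

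*(b) The same holds for tree decompositions, if the assumption is made for #3-SAT on tree decompositions.*

*Proof.* Colour the incidence graph with $w+1$ colours so that no bag repeats a colour. For each colour use registers for the label, the flags, $\alpha$ ranks in the order of the bag, and $\beta$ counters. One more register holds the number of active events in the bag. In total these have $\log N(w,k)+O(w+\log k)$ bits.

An introduction or a removal splits into $O(w)$ *steps*, each relating the old and new contents of $O(1)$ registers: insert or delete a rank, shift another rank, process one edge, or apply a test. Use new Boolean variables for new contents, and describe each step by $(wk)^{O(1)}$ clauses. Split long clauses with variables defined as their prefix disjunctions. This preserves the number of models and adds $O(1)$ to the width. The current register contents, together with the variables of one step, form the bags of a decomposition of width $\log N(w,k)+O(w+\log k)$. This proves (a).

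For (b), at a branch node use the same variables for the labels and ranks of both children. Combining the flags costs $O(w)$ further variables per bag. It remains to add counters $x',x''\le k+1$ without holding all of them twice.

Let $\lambda_{\zeta,x}$ be the coefficient of $X^x$ in the Lagrange polynomial of the point $\zeta$ among $0,\dots,2k+2$. With $0^0=1$,
$$\sum_{\zeta=0}^{2k+2}\zeta^{x'}\,\zeta^{x''}\,\lambda_{\zeta,x}=\begin{cases}1&\text{if }x=x'+x'',\\0&\text{otherwise.}\end{cases}$$
In the two children, replace the counters one at a time by shared registers $\zeta$, using steps of weight $\zeta^{x'}$ and $\zeta^{x''}$. Above the branch node, replace each $\zeta$ by $x$ with weight $\lambda_{\zeta,x}$, and cap $x$. The width bound is unchanged. The weighted model count equals the number of successful runs of Lemma 5, which is at most $2^V$ for a formula with $V$ variables.

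We compute this count modulo $Q=2^V(2k+2)!+1$, which is coprime to all denominators. The weight of a step is then an integer $F\in[0,Q)$ determined by its variables. Simulate it by a new $\lceil\log Q\rceil$-bit number $Y$ and the condition $Y<F$, checked bit by bit with uniquely determined auxiliary variables. This multiplies the count by $F$ and adds $O(1)$ to the width. The final formula has size $(wk\|\Pi\|)^{O(1)}$. ∎

## 5 Size of the Tables

We first prove a lower bound that needs no hypothesis. Fix constraints $c_1,\dots,c_m$, together with their bounds and their roles (head, body or both). A *piece* is a program containing these constraints, with literals of its own choice. The program $P\oplus Q$ is obtained from the disjoint union of two pieces by merging the two copies of each $c_j$ and uniting their literals.

A *table system* consists of a set $\Sigma$ of states and of sets $\Sigma_1(P),\Sigma_2(Q)\subseteq\Sigma$ for all pieces, such that $P\oplus Q$ is consistent exactly if $\Sigma_1(P)\cap\Sigma_2(Q)\ne\emptyset$.

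Algorithms in the style of Section 3 give such systems. The states are the bag assignments, $\Sigma_1(P)$ is the table computed from $P$, and $\Sigma_2(Q)$ contains the assignments from which the rest of the computation succeeds. Ours has $2^{O(m)}N(m,k)$ states.

**Theorem 10.** *For all $m\ge1$ and $k\ge3$, the bounds and roles can be fixed so that every table system has at least*
$$(m!)^\alpha\left\lfloor\tfrac{k-1}{2}\right\rfloor^{\beta m}=2^{-O(m)}N(m,k)$$
*states. This holds even if the system only has to be correct for PCCs of type $(\alpha,\beta)$, constraint-width at most $k$ and treewidth $m+O(1)$.*

*Proof.* We construct a fooling set. Let $K=\lfloor(k-3)/2\rfloor$ and $l(c_j)=K+2$. Let $u(c_j)=2K+1+\alpha$ if $\beta=2$, and $u(c_j)=\infty$ otherwise. An index $\theta$ consists of:

- a permutation $\pi$ of $\{1,\dots,m\}$ and a vector $\xi\in\{0,\dots,K\}^m$;
- if $\beta=2$, a vector $\eta\in\{0,\dots,K\}^m$;
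- if $\alpha=2$, a function $f$ on $\{1,\dots,m\}$ with $i\le f(i)\le m$.

There are $(m!)^\alpha(K+1)^{\beta m}$ indices.

In the piece $P_\theta$, the constraint $c_j$ contains $(g_j,1+\xi_j)$ and, if $\beta=2$, also $(y_j,\eta_j)$. The rules are
$$g_{\pi(1)}\leftarrow,\qquad g_{\pi(i+1)}\leftarrow c_{\pi(i)}\ \ (i<m),\qquad y_j\leftarrow c_j,$$
and each $y_j$ is required. If $\alpha=2$, we add the rules $c_{\pi(i)}\leftarrow c_{\pi(i)},c_{\pi(f(i))}$.

In the piece $Q_\theta$, the constraint $c_j$ contains $(g'_j,K+1-\xi_j)$ and, if $\beta=2$, also $(y'_j,K-\eta_j)$. It has the displayed rules with $g',y'$ in place of $g,y$. If $\alpha=2$, then $c_j$ also contains $(h_j,1)$, and $h_j$ is required. In this case we add $h_{\pi(i)}$ to the body of the rule for $g'_{\pi(f(i)+1)}$ whenever $f(i)<m$.

*Claim 1: $P_\theta\oplus Q_\theta$ is consistent.* Making all these atoms true gives a model. In round $i$ derive $g_{\pi(i)}$ and $g'_{\pi(i)}$, then $y_{\pi(i)}$ and $y'_{\pi(i)}$, and then all $h_{\pi(i')}$ with $f(i')=i$. This is a derivation.

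*Claim 2: If $P_\theta\oplus Q_{\theta'}$ is consistent, then $\pi=\pi'$, and coordinatewise $\xi\ge\xi'$, $\eta\le\eta'$ and $f\le f'$.* Take a schedule. Every rule that can derive $y_j$, $y_j'$ or $h_j$ has $c_j$ in its body. Since $y_j$ is required, $c_j^{\mathsf b}$ is active. It precedes these atoms, and it precedes $c_j^{\mathsf h}$ if that event is active.

Neither $g_j$ nor $g'_j$ reaches the lower bound alone. So both precede $c_j^{\mathsf b}$, and $\xi_j\ge\xi'_j$. Both are therefore derived by their own rules. The events $c_j^{\mathsf b}$ are thus ordered according to $\pi$ and also according to $\pi'$, so $\pi=\pi'$.

All atoms of $c_j$ are true, so the upper bound gives $\eta_j\le\eta'_j$. Finally, if $f'(i)<m$, then
$$c^{\mathsf b}_{\pi(f(i))}<h_{\pi(i)}<c^{\mathsf b}_{\pi(f'(i)+1)},$$
so $f(i)\le f'(i)$. For $f'(i)=m$ this is trivial.

By Claim 1 we can choose a state in $\Sigma_1(P_\theta)\cap\Sigma_2(Q_\theta)$ for each $\theta$. If $\theta$ and $\theta'$ receive the same state, Claim 2 applies in both directions, and $\theta=\theta'$.

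Deleting $c_1,\dots,c_m$ leaves a forest, so the treewidth is at most $m+1$. The transformation of Lemma 8 can be applied within each piece, which gives PCCs. ∎

The data structure of [17] has $2^{O(m)}m!\,k^{2m}$ states on such a bag. For large $m$ this is too few when $\alpha=\beta=2$, whatever transition rules are used.

## 6 Fine-Grained Hardness

The hypothesis *tw-SETH* says that for no $\delta<1$ can 3-SAT be solved in time $2^{\delta t}|\varphi|^{O(1)}$, given a tree decomposition of width $t$ [11, 13]. The hypothesis *pw-SETH* says the same for path decompositions [12], and it implies tw-SETH.

Recent preprints report subexponential algorithms for 3-SAT in the number of variables [2, 16]. They do not refute these two hypotheses, which follow already from the optimality of exhaustive search for CNF formulas with unbounded clause length; see [9]. We state our result as an unconditional implication.

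Call a function $\kappa$ with positive integer values *regular* if it is computable in time polynomial in $w+\log\kappa(w)$, and
$$\frac{\log((w+1)\kappa(w+1))}{\log(w\kappa(w))}\to1 .$$
Examples are all constants, including 1, and the functions $\lceil w^c\rceil$ and $2^{\lceil w^c\rceil}$ for rational $c>0$.

**Theorem 11.** *There is a constant $C$ with the following property. Let $\delta>0$, and suppose that consistency of programs of type $(\alpha,\beta)$ can be decided in one of these ways:*

*(a) for PCCs with $k=\kappa(w)$, for some regular $\kappa$, in time $N(w,k)^\delta\|\Pi\|^{O(1)}$;*

*(b) for PWCs with some fixed $w>C$, in time $k^{\delta\beta(w-C)}\|\Pi\|^{O(1)}$;*

*(c) for PCCs with some fixed $w>C$, in time $O(\|\Pi\|^{\delta\beta(w-C)})$.*

*Then 3-SAT can be solved in time $2^{(\delta+o(1))t}|\varphi|^{O(1)}$, given a tree decomposition of width $t$. The same implication holds with path decompositions on both sides. In particular, under tw-SETH none of (a)–(c) is possible with $\delta<1$.*

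The idea is to let a single constraint carry $\alpha$ moments of time and $\beta$ counter values across a separator, simultaneously.

**Lemma 12.** *Let $\varphi$ be a 3-CNF formula with a tree decomposition whose bags have size at most $t$. Let $m\ge1$ and $\tau,d\ge0$ be integers with $m(\alpha\tau+\beta d^2)\ge t$, and put $L=d^2+d+\tau+\lceil\log m\rceil+3$. One can construct a PWC of type $(\alpha,\beta)$ that is consistent exactly if $\varphi$ is satisfiable, together with a decomposition, in either of two variants:*

1. *width $m+O(2^\tau)$ and constraint-width at most $2^L$, in time $(2^{\tau+d}m|\varphi|)^{O(1)}$;*
2. *width $m+O(2^\tau+L)$ and constraint-width at most $2^{d^2+d+3}$, in time $(2^L|\varphi|)^{O(1)}$. If $d=0$, the constraint-width is 1.*

*If the given decomposition is a path, so is the new one.*

*Proof.* Put $T=2^\tau$ and $D=2^d$. If $d=0$, we use the construction for $\beta=1$.

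By adding and duplicating nodes, we may assume the following about the given decomposition.

- It is rooted, each node has at most two children, and the root has one child.
- The root and the leaves have empty bags. The other nodes are called *inner*.
- For each tree edge $e$, one of its two bags contains the other. We call the larger one $\chi(e)$.
- Each clause is assigned its own edge $e$, such that $\chi(e)$ contains its variables.

A path remains a path under these changes. Colour the variables with $t$ colours so that no bag repeats a colour.

**Fields and selectors.** We arrange $m(\alpha\tau+\beta d^2)$ bit positions in $m$ blocks and assign a different position to each colour. Block $j$ consists of:

- a *time field* $\mathsf b_j$ and, if $\alpha=2$, a time field $\mathsf h_j$, each with $\tau$ positions;
- a counter $\mathsf{lo}_j$ and, if $\beta=2$, a counter $\mathsf{up}_j$, each made of $d$ *digit fields* with $d$ positions.

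For an edge $e$ and a field $f$, consider the variables of $\chi(e)$ whose positions lie in $f$. For each assignment to them create an atom, called a *selector* of $(e,f)$. Add a fact whose head says that exactly one selector of $(e,f)$ is true.

For each clause add a fact with head $[s_1\vee s_2\vee\cdots]$, listing the selectors on its edge that make one of its literals true.

Fix an inner node $n$. Let $e_0$ be the edge to its parent, and let $e_1,e_2$ be the edges to its children, with $e_1=e_2$ if there is only one child. For a selector $s$ on one of these edges, let $\mathrm{val}(s)$ be the number that has a 1 exactly at the positions of the variables of $\chi(n)$ that $s$ makes true. It is less than $T$ for time fields and less than $D$ for digit fields.

In a model, let $v_i(f)$ be the value of the true selector of $(e_i,f)$. For a counter $\gamma$ with digit fields $f_0,\dots,f_{d-1}$, put
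$$v_i(\gamma)=\sum_{r<d}v_i(f_r)(2D)^r\ \le\ K:=\sum_{r<d}(D-1)(2D)^r<2^{d^2+d}.$$
Write $\Delta=v_1+v_2-2v_0$. Our aim is to force $v_0=v_1=v_2$ on all fields.

**The clock.** Create atoms $z_0,\dots,z_{2T}$, the fact $z_0\leftarrow$, and rules $\rho_i:\ z_i\leftarrow z_{i-1}$ for $1\le i\le 2T$. Require $z_{2T}$. The clock is shared by all nodes. Further constraints, called *requests*, will be added to the bodies of the $\rho_i$.

**The links.** For each inner node $n$ and block $j$ we create a constraint $c=c_{n,j}$, called a *link*. We have
$$2K+\Delta(\mathsf{lo}_j)=2(K-v_0(\mathsf{lo}_j))+v_1(\mathsf{lo}_j)+v_2(\mathsf{lo}_j),$$
$$2K-\Delta(\mathsf{up}_j)=2v_0(\mathsf{up}_j)+(K-v_1(\mathsf{up}_j))+(K-v_2(\mathsf{up}_j)).$$
Expanding digit by digit writes the first quantity as a sum of nonnegative weights $\lambda(s)$ over the true selectors of $\mathsf{lo}_j$ on the edges at $n$. In the same way, the second is a sum of weights $\mu(s)$ over the true selectors of $\mathsf{up}_j$. Both quantities lie in $[0,4K]$.

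The atoms $g,o_i,h_i,y_s$ below are new for each link. The link contains:

- $(g,2K+1)$, and $(s,\lambda(s))$ for these selectors $s$ of $\mathsf{lo}_j$;
- if $\alpha=2$, the literals $(h_1,1)$ and $(h_2,1)$;
- if $\beta=2$, the literals $(y_s,\mu(s))$ for these selectors $s$ of $\mathsf{up}_j$.

Its lower bound is $4K+1$. Its upper bound is $6K+2\alpha-1$ if $\beta=2$, and $\infty$ otherwise. We add the following rules and requests, for $i=1,2$.

- **(L1)** The rule $g\leftarrow s,z_{\mathrm{val}(s)}$ for each selector $s$ of $(e_0,\mathsf b_j)$.
- **(L2)** The rule $o_i\leftarrow c$, and the request $[\neg s\vee o_i]$ in $\rho_{\mathrm{val}(s)+1}$ for each selector $s$ of $(e_i,\mathsf b_j)$.
- **(L3)** If $\alpha=2$: the rule $c\leftarrow s,z_{T+\mathrm{val}(s)}$ for each selector $s$ of $(e_0,\mathsf h_j)$, and the request $[\neg s\vee h_i]$ in $\rho_{T+\mathrm{val}(s)+1}$ for each selector $s$ of $(e_i,\mathsf h_j)$.
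- **(L4)** If $\beta=2$: the rule $y_s\leftarrow s,z_T$ for each atom $y_s$.

**The checksums.** At each inner node we impose two equations:
$$\sum_{\text{time fields }f}\Delta(f)+\sum_{\text{counters }\gamma}\Delta(\gamma)=0,\tag{E1}$$
$$\sum_{\text{digit fields }f}\big(v_1(f)^2+v_2(f)^2-2v_0(f)^2\big)=0.\tag{E2}$$
Both have the form $\sum_f\big(\psi_f(v_1(f))+\psi_f(v_2(f))-2\psi_f(v_0(f))\big)=0$ for nonnegative integer functions $\psi_f$. Let $\hat\psi_f$ be the maximum of $\psi_f$. We express such an equation by a fact whose head has both bounds equal to $2\sum_f\hat\psi_f$. Selectors on $e_1$ and $e_2$ get weight $\psi_f(\mathrm{val}(s))$, added twice if $e_1=e_2$. Selectors on $e_0$ get weight $2(\hat\psi_f-\psi_f(\mathrm{val}(s)))$.

The bounds of the two checksums are at most $4m(T-1+K)$ and $4md(D-1)^2$, and both numbers are at most $2^L$. The finite bounds of the links are at most $6K+3\le2^{d^2+d+3}$. A link is a head only if $\alpha=2$, and it has a finite upper bound only if $\beta=2$. All other body constraints are shorthands. So the program has type $(\alpha,\beta)$.

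*Claim 1: If $\varphi$ is satisfiable, the program is consistent.*

Make true the selectors that agree with a satisfying assignment, the atoms $y_s$ of those selectors, and all atoms $z_i,g,o_i,h_i$. Then $v_0=v_1=v_2$ everywhere. Each link has weight $4K+1+2(\alpha-1)+2K(\beta-1)$, which lies within its bounds, and we have a model.

Derive the selectors first, and then $z_0,z_1,\dots$ in order, with the following insertions. For a link with $v_0(\mathsf b_j)=v$, derive $g,o_1,o_2$ between $z_v$ and $z_{v+1}$. This is possible because $g$ and the selectors together have weight $4K+1$. Derive the true atoms $y_s$ directly after $z_T$. For a link with $v_0(\mathsf h_j)=v$, derive $h_1,h_2$ between $z_{T+v}$ and $z_{T+v+1}$. Every request of a true selector is met in time, and the other requests hold through their negative literal. This is a derivation.

*Claim 2: If the program is consistent, $\varphi$ is satisfiable.*

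Take a derivation of an answer set $M$. Since $z_{2T}\in M$ and only $\rho_i$ can support $z_i$, all clock atoms are true and $z_0<\dots<z_{2T}$. Fix a link $c=c_{n,j}$ and $i\in\{1,2\}$.

The request in (L2) gives $o_i\in M$ and $o_i<z_{v_i(\mathsf b_j)+1}\le z_T$. Only $o_i\leftarrow c$ can support $o_i$. So $M$ satisfies $c$, and the atoms before $o_i$ have weight at least $4K+1$ in $c$.

The rules in (L3) and (L4) can support only atoms that come after $z_T$. Hence none of $h_1,h_2,y_s$ precedes $o_i$. The selectors contribute $2K+\Delta(\mathsf{lo}_j)\le4K$. It follows that $g<o_i$ and
$$\Delta(\mathsf{lo}_j)\ge0.$$
Moreover, $g$ must be supported by (L1). Thus $z_{v_0(\mathsf b_j)}<g<o_i<z_{v_i(\mathsf b_j)+1}$, and
$$v_0(\mathsf b_j)\le v_i(\mathsf b_j).$$

If $\alpha=2$, the request in (L3) gives $h_i\in M$, and only a rule with head $c$ can support $h_i$. Thus $z_{T+v_0(\mathsf h_j)}<h_i<z_{T+v_i(\mathsf h_j)+1}$, and
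$$v_0(\mathsf h_j)\le v_i(\mathsf h_j).$$

If $\beta=2$, then (L4) makes $y_s$ true for every true selector $s$. Therefore
$$(2K+1)+(2K+\Delta(\mathsf{lo}_j))+2(\alpha-1)+(2K-\Delta(\mathsf{up}_j))\le W(c,M)\le 6K+2\alpha-1,$$
which gives $\Delta(\mathsf{up}_j)\ge\Delta(\mathsf{lo}_j)\ge0$.

So every term of (E1) is nonnegative, and hence zero. For time fields this yields $v_0=v_1=v_2$. For counters it yields $v_1+v_2=2v_0$. Digits are less than $D$ and the radix is $2D$, so this equation holds in each digit field. The corresponding term of (E2) then equals $(v_1(f)-v_2(f))^2/2$, and (E2) gives $v_0=v_1=v_2$ on digit fields as well.

The edges at $n$ thus assign the same values to $\chi(n)$. The nodes containing a given variable are inner and form a subtree, so the selectors define one assignment to all variables. The clause facts ensure that it satisfies $\varphi$.

*Claim 3: The program has a decomposition of width $m+O(T)$.*

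Let $Z$ consist of the clock atoms and clock rules, with their constraints other than the requests. Then $|Z|=O(T)$.

For an edge $e$ and a field $f$, let $G_{e,f}$ consist of the selectors of $(e,f)$, their exactly-one fact, and the atoms, rules and shorthand constraints that (L1)–(L4) create for $(e,f)$ at either end of $e$. Delete from $G_{e,f}$ the exactly-one constraint and its at most three atoms of the form $g,o_i,h_i$. The remaining components have bounded size. So $G_{e,f}$ has a path decomposition of bounded width.

Let $e=\{n,n'\}$ and let $f$ lie in block $j$. The outside neighbours of $G_{e,f}$ lie among $Z$, the clause constraint of $e$, the checksums of $n$ and $n'$, and the links $c_{n,j}$ and $c_{n',j}$.

Give each node $n$ a bag $X_n$ consisting of $Z$, its links and its checksum facts. Replace the edge $e$ by the concatenation of the path decompositions of the $G_{e,f}$, in the order of the blocks. To each bag belonging to block $j$ add $Z$, the clause fact of $e$, the checksum facts of $n$ and $n'$, and those of the links
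$$c_{n',1},\dots,c_{n',j},\ c_{n,j},\dots,c_{n,m}$$
that exist. Attach the first bag to $X_n$ and the last to $X_{n'}$. This is a decomposition of the claimed width, and it proves variant 1.

*Claim 4: The checksums can be replaced by constraints with bounds at most 1, at the cost of $O(L)$ in the width.*

For each checksum of $n$ and each edge $e$ at $n$, enumerate the fields starting from the far end of $e$. Create registers $R_0,R_1,\dots$ of $L+2$ atoms each, one initial register and one per field. Each of these atoms is freely chosen by a fact whose head has no bounds.

Add clauses, as facts, that express three conditions:

- $R_0=0$;
- if a selector $s$ of the $i$-th field is true, then $R_i$ equals $R_{i-1}$ plus the weight of $s$ in the checksum;
- the last registers of the edges at $n$ sum to the bound of the checksum.

The sums never exceed $2^{L+1}$, so these clauses express exactly the checksum. Each condition involves $O(L)$ atoms and needs $2^{O(L)}$ clauses. The new facts can support only atoms that are freely chosen anyway, so Claims 1 and 2 are unaffected.

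The bags of a field receive two consecutive registers for each of at most four checksums, and $X_n$ receives the last registers. The new facts are placed one at a time in duplicates of these bags. If $d=0$, the links have lower bound 1 and no upper bound. This proves variant 2. ∎

*Proof of Theorem 11.* Let $\varphi$ come with a decomposition of width $t$. We may assume that $t$ is large. Choose $C$ so that variant 1 with $\tau=0$, followed by Lemma 8, has width at most $m+C$.

For (b) and (c), use variant 1 with $\tau=0$, $m=w-C$, and the least $d$ with $m\beta d^2\ge t+1$. For $k=2^L$ we get $\log k=t/(m\beta)+O(\sqrt t)$. The PWC has size $2^{O(\sqrt t)}|\varphi|^{O(1)}$, and the PCC from Lemma 8 has size $k\,2^{O(\sqrt t)}|\varphi|^{O(1)}$. Either assumed algorithm then decides $\varphi$ in time $2^{\delta t+O(\sqrt t)}|\varphi|^{O(1)}$.

For (a), consider a large $w$, and put $k=\kappa(w)$, $x=\sqrt{\log k}$ and $d=\max(0,\lfloor x\rfloor-2)$. Then $d^2\ge\log k-6x$. There are two cases.

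- If $x>\log w$, use variant 1 with $\tau=0$ and $m=w-C$. Here $L\le(x-2)(x-1)+x+4\le\log k$.
- If $x\le\log w$, use variant 2 with $\tau=\lfloor\log(w/\log w)\rfloor$. Here $L=O(\log^2w)$, so we can take $m=w-O(w/\log w)$. If $d\ge1$, then $x\ge3$ and $d^2+d+3\le\log k$.

In both cases, after Lemma 8 we have a PCC of width at most $w$ and constraint-width at most $k$. Since $x\le\log(wk)/\sqrt{\log w}$, and since $\log w<x$ in the first case,
$$m(\alpha\tau+\beta d^2)=(1-o(1))\log N(w,k)\qquad(w\to\infty).$$

Choose the least large $w$ for which the left side is at least $t+1$. Then $w\to\infty$ as $t\to\infty$, and regularity gives $\log N(w,k)=(1+o(1))t$. In particular $w=O(t)$ and $\log k=o(t)$. The construction takes time $k^{O(1)}2^{O(\log^2w)}|\varphi|^{O(1)}=2^{o(t)}|\varphi|^{O(1)}$. The assumed algorithm therefore decides $\varphi$ in time $2^{(\delta+o(1))t}|\varphi|^{O(1)}$. All steps preserve path decompositions. ∎

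As $w\to\infty$ we have $2^{O(w)}k^{O(1)}=N(w,k)^{o(1)}$. Theorems 9 and 11 therefore combine as follows.

**Corollary 13.** *Fix a type and a regular $\kappa$. Let $\delta^*$ be the infimum of all $\delta>0$ for which consistency of PCCs with $k=\kappa(w)$ can be decided in time $N(w,k)^\delta\|\Pi\|^{O(1)}$.*

*On path decompositions, $\delta^*$ equals the corresponding infimum for 3-SAT, with $2^t$ in place of $N(w,k)$. In particular, $\delta^*=1$ if and only if pw-SETH holds. On tree decompositions, $\delta^*$ lies between the infima for 3-SAT and #3-SAT.*

## 7 Discussion

The closest earlier work is [17], from which we take the model and the idea of storing an order and two counters per constraint. Its introduction quotes an exponent $2w$, but the bound proved there has the factor $k^{4w}$. For type $(1,2)$ our tables have the same size as theirs up to $2^{O(w)}$, and the gain comes from the branch nodes. For unrestricted programs their bound is smaller than ours when $k$ is small compared with $w$. Theorem 11 with $\alpha=2$ and $\kappa=1$ shows that, under tw-SETH, such a bound cannot hold.

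Fichte, Hecher, Morak and Woltran [8] handle weight rules together with disjunction, in time double exponential in the treewidth. For normal programs without weight constraints, Fichte and Hecher [7] obtain a dependence of $2^{O(w\log w)}$. Hecher [10] excludes $2^{o(w\log w)}$ under the Exponential Time Hypothesis, leaving the constant in the exponent undetermined. We know of no earlier lower bound that determines either constant for programs with weight constraints.

Several of our tools are borrowed. Polynomial multiplication at branch nodes goes back to Cygan and Pilipczuk [6]; see also van Rooij [18]. Marx, Sankar and Schepper [14] combine it with tight lower bounds for degree constraints, which have one counter per vertex. The use of orderings to carry $\Theta(\log w)$ bits per vertex appears in [5, 10]. Equation (E2) is Behrend's sphere argument [3], which Abboud, Bringmann, Hermelin and Shabtay [1] used to enforce consistency in Subset Sum instances. Proving equivalences by translating a dynamic program back into a formula follows [11, 12].

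The main new ingredient is the link. It shows that the two events and the two counters of a constraint can carry independent information at the same time.

## 8 Conclusion

Under tw-SETH, consistency of weight constraint programs takes time $(w^\alpha k^\beta)^{(1\pm o(1))w}$, up to polynomial factors in the input size. In the unrestricted case this is $(wk)^{(2\pm o(1))w}$. The size of the dynamic programming tables is determined unconditionally up to a factor $2^{O(w)}$.

Two questions remain. For fixed $w$, we have located the exponent of $k$ only between $\beta(w-C)$ and $\beta(w+1)$. For tree decompositions, we do not know whether a faster algorithm for 3-SAT alone, without counting, would give a faster algorithm for consistency.
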